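\documentclass[runningheads,11pt]{llncs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,bm}
\usepackage{hyperref}

\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bzero}{\bm{0}}
\newcommand{\bR}{\mathbb{R}}

\begin{document}
\title{A Short Convergence Proof for Continuous-Time\\ Best-Response Dynamics in Tullock Contests\\ with Convex Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Convergence Proof for Best-Response Dynamics in Tullock Contests}
\institute{}
\maketitle

\begin{abstract}
In a Tullock contest, agents pay for effort and split a prize in proportion to it. Elkind, Ghosh, and Goldberg proved that, with convex costs, continuous-time best-response dynamics reaches an $\epsilon$-approximate equilibrium in $O(\log(1/\epsilon))$ time, and that this is tight. We give a short, self-contained proof of both bounds that covers every starting profile. The agents' total regret is a maximum of explicit convex functions. The upper bound comes from a tangent plane to one of them at a single moment, and the lower bound from evaluating another. Neither the best responses nor the regret is ever differentiated. The two bounds agree up to an additive constant.
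\end{abstract}

\section{Introduction}
Lobbyists, firms in a research race, and cryptocurrency miners all spend resources to enlarge their share of a reward. Tullock's contest~\cite{tullock} models such competition by making each share proportional to effort. With convex costs the game has a unique equilibrium, and one would like to know whether myopic agents find it. In the continuous-time best-response (BR) dynamics, each agent moves steadily towards the action that is currently best for her. The main theorem of Elkind, Ghosh, and Goldberg~\cite[Theorem~1]{egg} says that this process reaches an $\epsilon$-approximate equilibrium in $O(\log(1/\epsilon))$ time, however much the costs differ, and that some instances need $\Omega(\log(1/\epsilon))$ time.

Their proof has three parts. A case analysis handles starting profiles with fewer than two positive outputs. The total regret $V$ is then differentiated along the trajectory, and a calculation gives $dV/dt\le -V$. Finally, the dynamics is solved on an example. The calculation in the middle part can be replaced by a known convexity argument~\cite{hs,ghosh26}. That replacement alone still leaves one to justify differentiating a maximum, to deal with the discontinuity of the contest at the zero profile, and to supply the other two parts.

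We keep the function $V$ and the convexity, and simplify each of the three parts.
\begin{itemize}
\item We derive no differential inequality for $V$. We look only at the moment when $e^{\lambda t}V$ is largest, for $\lambda<1$, and differentiate an \emph{affine} function there. This needs no derivative of the BR, no envelope theorem, no absolute continuity of $V$, and no integration. The zero profile is handled by reading $0/0$ as $0$ in one formula.
\item One inequality covers all starting profiles with fewer than two positive outputs.
\item The lower bound is the inequality $1/p+p/4\ge1$, used twice. No BR is computed and no differential equation is solved.
\end{itemize}
The shorter proof also gives a sharper result: the worst-case time is $\ln(1/\epsilon)+O(1)$, whereas the example in~\cite{egg} takes only $\frac12\ln(1/\epsilon)+O(1)$. The costs need not be differentiable.

\section{Related Work}\label{sec:related}
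\cite{egg} is the source of the theorem, of the model below, and of the use of total regret as a potential in this setting. Its proof differentiates the first-order condition implicitly and treats the kink of the BR separately; it notes that an envelope theorem could be used instead. Our warm-up phase is a condensed form of the one given there.

Hofbauer and Sorin~\cite{hs} show that total regret decays like $e^{-t}$ in two-player concave--convex zero-sum games. They differentiate the regret by an envelope argument and bound the result by a tangent inequality at the best response. Our proof uses the same tangent inequality. The functions $\Phi_{\bz}$ below are those of Nikaid\^o and Isoda~\cite{ni}, up to a convention on the boundary, and Uryas'ev and Rubinstein~\cite{ur} use convexity properties of such functions to analyze damped BR iterations. Even-Dar, Mansour, and Nadav~\cite{emn} identify the relevant structure, \emph{social concavity}, and observe it in proportional allocation games.

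The closest recent work is by Ghosh~\cite{ghosh26}, who extends the $e^{-t}$ bound of~\cite{hs} to all socially concave games (Theorem~4.1 there). So the principle that this convexity forces exponential decay with $n$ agents is not ours. The standing assumptions of that paper are compact action sets and continuous utilities. A Tullock contest is discontinuous at $\bzero$, and $\bzero$ can be the profile of best responses even when all outputs are positive. Ghosh treats contests in separate theorems. Theorem~5.3 uses a new Lyapunov function to prove convergence from two positive outputs, allowing agent-specific speeds and non-smooth costs. Theorem~5.5 gives exponential decay at equal speeds in a wider class of contests. (We rely on the statements in the introduction of~\cite{ghosh26} and make no line-by-line comparison with its appendices.) These results go well beyond the theorem considered here. Our aim is a complete proof of that one theorem with as little machinery as possible.

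Touching a non-smooth function by a smooth one at an extremum is a standard device, familiar from maximum principles and viscosity solutions~\cite{cl}. No result from the papers above is used in our proofs.

\section{Preliminaries}\label{sec:prelim}
There are $n\ge2$ agents. Agent $i$ chooses an output $x_i\ge0$. For a profile $\bx\in\bR_{\ge0}^n$, write $s=\sum_jx_j$ and $s_{-i}=s-x_i$. The utility of agent $i$ is
\[
u_i(x_i,s_{-i})=\frac{x_i}{x_i+s_{-i}}-c_i(x_i),
\]
where her share is $1/n$ if $\bx=\bzero$. Each cost $c_i:\bR_{\ge0}\to\bR_{\ge0}$ is weakly convex and strictly increasing, with $c_i(0)=0$. Such a function is continuous and unbounded, and has a finite right derivative $c_i'$ at every point. The costs in~\cite{egg} are, in addition, twice differentiable. Let $\kappa=\max_ic_i'(0)$.

We call a profile \emph{contested} if at least two outputs are positive or, equivalently, if $s_{-i}>0$ for all $i$.

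\subsection{Best-Response}
If $s_{-i}>0$, then $u_i(\cdot,s_{-i})$ is continuous, is strictly concave, and tends to $-\infty$. So it has a unique maximizer $BR_i(s_{-i})$. If $s_{-i}=0$, there is no maximizer. As in~\cite{egg}, $BR_i(0)$ then denotes an arbitrary default action, possibly varying with time, such that
\begin{equation}\label{eq:default}
BR_i(0)>0\qquad\text{and}\qquad\kappa\,BR_i(0)\le\tfrac12 .
\end{equation}
A response of $0$ therefore requires $s_{-i}>0$, and also that the marginal utility at zero, $1/s_{-i}-c_i'(0)$, is not positive. Hence
\begin{equation}\label{eq:zero}
BR_i(s_{-i})=0\quad\Longrightarrow\quad\kappa\,s_{-i}\ge1 .
\end{equation}

\subsection{Continuous-Time Best-Response Dynamics}
A \emph{trajectory} is a solution $\bx:[0,\infty)\to\bR_{\ge0}^n$ of
\begin{equation}\label{eq:dx}
\frac{d\bx(t)}{dt}=\by(t)-\bx(t),\qquad\text{where }y_i(t)=BR_i(s_{-i}(t)).
\end{equation}
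Our results apply to every trajectory.\footnote{If the default action jumps, one may ask only that $\bx$ be locally absolutely continuous and satisfy~\eqref{eq:dx} almost everywhere. The statements about $\by$ in the warm-up phase then hold almost everywhere, which suffices. In the main phase, \eqref{eq:dx} holds at every time, because the unique maximizer $BR_i$ is continuous on $(0,\infty)$.}
Since $\frac{d}{dt}(e^tx_i)=e^ty_i\ge0$,
\begin{equation}\label{eq:mono}
e^tx_i(t)\text{ is non-decreasing in $t$, for every }i.
\end{equation}

\subsection{Equilibrium}
\begin{definition}[Approximate Pure-Strategy Nash Equilibrium]
A profile $\bx$ is an $\epsilon$-approximate equilibrium if $u_i(z,s_{-i})\le u_i(x_i,s_{-i})+\epsilon$ for all $i$ and all $z\ge0$. It is an equilibrium if this holds with $\epsilon=0$.
\end{definition}
The \emph{total regret} of a contested profile is
\[
V(\bx)=\sum_i\Big(\max_{z\ge0}u_i(z,s_{-i})-u_i(x_i,s_{-i})\Big).
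\]
The $i$th term lies between $0$ and $1+c_i(x_i)$. In particular, $\bx$ is an $\epsilon$-approximate equilibrium whenever $V(\bx)\le\epsilon$. Also, $V$ is continuous on contested profiles: $\max_zu_i(z,\cdot)$ is a finite-valued maximum of convex functions on $(0,\infty)$, so it is convex and hence continuous there.

\section{Convergence of Continuous-Time Best-Response Dynamics}\label{sec:cont}
We now prove the theorem of~\cite{egg}, with explicit constants.

\begin{theorem}\label{thm:main}
Consider a Tullock contest with weakly convex costs and a trajectory from any starting profile. Let
\[
C=\max\{1,\kappa\,s(0)\}^2\,\Big(n+\sum_ic_i(x_i(0))\Big).
\]
For every $\epsilon\in(0,1]$, the profile $\bx(t)$ is an $\epsilon$-approximate equilibrium at all times $t\ge\ln(C/\epsilon)$. Moreover, there is an instance with linear costs in which $\bx(t)$ is not an $\epsilon$-approximate equilibrium at any time $t<\ln(1/(6\epsilon))$.
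\end{theorem}

The upper bound is proved here; the lower bound takes a few lines in Appendix~\ref{app:lower}.

\begin{proof}[Theorem~\ref{thm:main}, Upper Bound]
For each $\bz\in\bR_{\ge0}^n$, define a function of $\bx\in\bR_{\ge0}^n$ by
\begin{equation}\label{eq:phi}
\Phi_{\bz}(\bx)=\sum_i\Big(\frac{z_i}{z_i+s_{-i}}-c_i(z_i)+c_i(x_i)\Big)-1 .
\end{equation}
Here $s_{-i}=\sum_{j\ne i}x_j$, and in this formula the fraction is read as $0$ whenever $z_i=0$. We use three properties.
\begin{enumerate}
\item[(P1)] \emph{$\Phi_{\bz}$ is continuous and convex, and has a tangent at every $\bx$}, meaning an affine function $\ell$ with $\ell\le\Phi_{\bz}$ on all of $\bR_{\ge0}^n$ and $\ell(\bx)=\Phi_{\bz}(\bx)$. Indeed, the functions $r\mapsto z_i/(z_i+r)$ and $c_i$ are convex on $[0,\infty)$ with finite right derivatives, and we can add up their tangent lines.
\item[(P2)] \emph{$\Phi_{\bz}(\bz)\le0$, with equality if $\bz\ne\bzero$.} The costs cancel, and the fractions sum to $1$, or to $0$ if $\bz=\bzero$.
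\item[(P3)] \emph{If $\bx$ is contested, then $\Phi_{\bz}(\bx)\le V(\bx)$, with equality exactly when $z_i=BR_i(s_{-i})$ for all $i$.} The shares at $\bx$ sum to $1$, so $\Phi_{\bz}(\bx)=\sum_i\big(u_i(z_i,s_{-i})-u_i(x_i,s_{-i})\big)$.
\end{enumerate}

\paragraph{Warm-Up Phase.}
Suppose $T>0$ and $\bx(T)$ is not contested, say $x_j(T)=0$ for all $j\ne i$. By~\eqref{eq:mono}, these $x_j$ vanish on $[0,T]$, and by~\eqref{eq:dx} so do the $y_j$. On this interval, \eqref{eq:zero} applied to any $j\ne i$ gives $\kappa x_i\ge1$, while \eqref{eq:default} gives $\kappa y_i\le\frac12$. So $dx_i/dt=y_i-x_i\le-x_i/2$, and
\[
1\le\kappa\,x_i(T)\le\kappa\,x_i(0)\,e^{-T/2}.
\]
Let $t_0$ be the supremum of all such $T$, or $0$ if there are none. Then $\bx(t)$ is contested for all $t>t_0$, and the last display shows that
\begin{equation}\label{eq:warm}
e^{t_0}\le\max\{1,\kappa\,s(0)\}^2\qquad\text{and}\qquad x_j(t_0)\le x_j(0)\ \text{ for all }j.
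\end{equation}

\paragraph{Main Phase.}
The profile always moves straight towards $\by$. The function $\Phi_{\by}$ equals $V$ at the current profile and is at most $0$ at $\by$. The next lemma turns this into a rate.

\begin{lemma}\label{lm:decay}
If $t_0<a<b$, then $e^bV(\bx(b))\le e^aV(\bx(a))$.
\end{lemma}
\begin{proof}
Fix $\lambda\in(0,1)$, and let $t$ be the earliest maximizer of the continuous function $\tau\mapsto e^{\lambda\tau}V(\bx(\tau))$ on $[a,b]$. It suffices to show that $t=a$, since we can then let $\lambda\uparrow1$.

Suppose $t>a$, and write $\bx=\bx(t)$ and $\by=\by(t)$. The value at $t$ exceeds the value at $a$, so $V(\bx)>0$. Let $\ell$ be a tangent to $\Phi_{\by}$ at $\bx$. By (P3), $\ell\le\Phi_{\by}\le V$ on contested profiles, with equality at $\bx$. So $t$ also maximizes $\tau\mapsto e^{\lambda\tau}\ell(\bx(\tau))$ on $[a,b]$. As $t>a$, this function has a non-negative derivative at $t$. But $\ell$ is affine and the velocity is $\by-\bx$, so the derivative is $e^{\lambda t}$ times
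\[
\lambda\,\ell(\bx)+\ell(\by)-\ell(\bx)\;\le\;\Phi_{\by}(\by)-(1-\lambda)V(\bx)\;<\;0,
\]
by (P1) and (P2). This is a contradiction.
\qed\end{proof}

In Lemma~\ref{lm:decay}, bound $V(\bx(a))$ by $n+\sum_ic_i(x_i(a))$ and let $a\downarrow t_0$. Together with~\eqref{eq:warm}, this gives
\begin{equation}\label{eq:rate}
V(\bx(t))\le Ce^{-t}\qquad\text{for all }t>t_0 .
\end{equation}
If $t\ge\ln(C/\epsilon)$, then $t>t_0$ because $C\ge2e^{t_0}$, and so $V(\bx(t))\le\epsilon$.
\qed\end{proof}

Some use of the upper bound in~\eqref{eq:default}, as in the warm-up phase, is unavoidable. If $c_i(z)=z$ for all $i$ and the default action were $1$, then $(1,0,\dots,0)$ would be a rest point that is not an equilibrium.

Properties (P1)--(P3) also show that the actions themselves converge (Appendix~\ref{app:limit}).

\begin{corollary}\label{cor:limit}
Every trajectory converges to an equilibrium, and there is only one equilibrium.
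\end{corollary}

\section{Conclusion and Future Research}
The convergence theorem for Tullock contests rests on three elementary properties of the functions~\eqref{eq:phi}. Beyond these, the main phase needs only that the total regret is non-negative and continuous. The same functions certify that the rate $e^{-t}$ cannot be improved.

Lemma~\ref{lm:decay} needs the profile to move directly towards $\by$, so it does not cover agent-specific speeds. Convergence for such speeds is proved in~\cite{ghosh26}, which also shows that social concavity alone does not imply it. We do not know whether that result has a comparably short proof.

\appendix
\section{Omitted Proofs}
\subsection{Proof of Theorem~\ref{thm:main} (Lower Bound)}\label{app:lower}
\begin{proof}
We include an agent who should leave the contest but cannot do so faster than $e^{-t}$. Take $n=3$, $c_1(z)=c_2(z)=z/4$, $c_3(z)=z$, and $\bx(0)=(1,1,1)$.\footnote{A trajectory exists. The right-hand side of~\eqref{eq:dx} is continuous on the open positive orthant, so Peano's theorem gives a local solution. A best response costs at most $1$, so $0\le y_i\le4$ and $e^{-t}\le x_i(t)\le4$. The solution therefore extends to all $t\ge0$.}
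By~\eqref{eq:mono}, $x_i(t)\ge e^{-t}$ for all $i$, so $\bx=\bx(t)$ is contested. Put $p=1+x_2+x_3$ and $q=1+x_1+x_3$. By (P3) and the AM--GM inequality,
\begin{align*}
V(\bx)\ge\Phi_{(1,1,0)}(\bx)&=\frac1p+\frac1q+\frac{x_1+x_2}{4}+x_3-\frac32\\
&=\Big(\frac1p+\frac p4-1\Big)+\Big(\frac1q+\frac q4-1\Big)+\frac{x_3}{2}\;\ge\;\frac{e^{-t}}{2}.
\end{align*}
At an $\epsilon$-approximate equilibrium we have $V(\bx)\le3\epsilon$, which forces $t\ge\ln(1/(6\epsilon))$.
\qed\end{proof}

\subsection{Proof of Corollary~\ref{cor:limit}}\label{app:limit}
\begin{proof}
By (P3) and~\eqref{eq:rate}, $\Phi_{\bz}(\bx(t))\le Ce^{-t}$ for all $\bz$ and all $t>t_0$. Taking $\bz=\bzero$ bounds $\sum_ic_i(x_i(t))$, so the trajectory is bounded. By continuity, each of its limit points $\bx^*$ satisfies $\Phi_{\bz}(\bx^*)\le0$ for all $\bz$.

This rules out $\bx^*=\bzero$, since $\Phi_{\bz}(\bzero)=n-1-\sum_ic_i(z_i)>0$ when all $z_i$ are small and positive. It also rules out a single positive coordinate $x_i^*$, since then $\Phi_{\bx^*/2}(\bx^*)=c_i(x_i^*)-c_i(x_i^*/2)>0$. So $\bx^*$ is contested, and (P3) gives $V(\bx^*)=0$. Thus $\bx^*$ is an equilibrium.

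Now let $\bx$ and $\bx'$ be equilibria with midpoint $\bz$. Both are contested, as no action is optimal against $s_{-i}=0$. By (P2) and (P1),
\[
0=\Phi_{\bz}(\bz)\le\tfrac12\Phi_{\bz}(\bx)+\tfrac12\Phi_{\bz}(\bx').
\]
By (P3), neither term on the right is positive, so $\Phi_{\bz}(\bx)=0=V(\bx)$. Hence $\bz$ is the profile of best responses to $\bx$, which is $\bx$ itself, and so $\bx'=\bx$. The bounded trajectory therefore has a single limit point and converges to it.
\qed\end{proof}

\end{document}
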